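\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\bs}{\mathbb S}
\newcommand{\LL}{\mathcal L}
\newcommand{\ee}{\mathbf e}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\lmd}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\kp}{\kappa}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Bi-hyperbolic solutions in every dimension]{Bi-hyperbolic solutions in the anisotropic Kepler problem: the sharp exponent in every dimension}
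\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which pairs of incoming and outgoing directions are realized by positive energy solutions of the anisotropic Kepler problem with a potential homogeneous of degree $-\al$. For Gutzwiller's potential, in every dimension and for all masses, we find the exact exponent above which every non-antipodal pair is realized, and we characterize the non-antipodal pairs that are realized for all $\al\in(0,2)$. In the plane we also find the exact exponent when antipodal pairs are included. For a general potential in any dimension, all pairs are realized above an explicit exponent, with no non-degeneracy assumption.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns scattering for the equation
\begin{equation}\label{eq;main}
\ddot x=\nabla U(x),\qquad x\in\rr^d\setminus\{0\},\quad d\ge2,
\end{equation}
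where, with $\bs$ denoting the unit sphere of $\rr^d$,
\begin{equation}\label{U0}\tag{U0}
U(x)=|x|^{-\al}U(x/|x|),\qquad \al\in(0,2),\qquad U|_{\bs}\in C^2(\bs,(0,\infty)).
\end{equation}
The conserved energy is $h=\frac12|\dot x|^2-U(x)$. The principal example is \emph{Gutzwiller's anisotropic Kepler problem} \cite{Gu73,Dev78},
\begin{equation}\label{U1}\tag{U1}
U(x)=\langle x,Mx\rangle^{-\al/2},\qquad M=\mathrm{diag}(m_1,\dots,m_d),\quad 0<m_1\le\dots\le m_d .
\end{equation}

A solution with $h>0$ which is defined on all of $\rr$, and so has no collision, is called \textbf{bi-hyperbolic}. By \cite[Theorem 1.1]{Yu25}, it has asymptotic directions $s^\pm\in\bs$:
$$x(t)=\sqrt{2h}\,|t|\,s^{\pm}+o(|t|),\quad\text{as }t\to\pm\infty .$$
We then say that the pair $(s^-,s^+)$ is \textbf{joined}. By homogeneity, a pair joined at one positive energy is joined at every positive energy. A pair is \emph{antipodal} if $s^+=-s^-$, as for a free motion. Yu \cite[(Q2)]{Yu25} raised the following question.

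\begin{enumerate}
\item[(Q):] \emph{which pairs $(s^-,s^+)$ are joined?}
\end{enumerate}

When $U|_\bs$ is constant, the angles swept by bi-hyperbolic solutions fill the interval $(\pi,\frac{2\pi}{2-\al})$; see for instance \cite{KK08}. In the anisotropic case, the best results we know of are the following two theorems of Yu. Both are for $d=2$, and both come from minimizing the action in a homotopy class.
\begin{itemize}
\item If the global minima of $U|_\bs$ are non-degenerate, each pair is joined once $\al$ exceeds a constant $\bar\al<2$ provided by Barutello, Terracini and Verzini \cite{BTV13}; see \cite[Theorem 1.3]{Yu25}.
\item Under \eqref{U1} and the spiral condition $m_2/m_1>(2+\al)^2/(8\al)$, each non-antipodal pair with $s_2^-s_2^+\le0$ is joined; see \cite[Theorem 1.4]{Yu25}.
\end{itemize}
Related existence results are known for strong forces \cite{FT00,LY26} and for the spatial $N$-center problem \cite{BBD18}, whose singularities are isotropic.

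For Gutzwiller's problem we determine, in every dimension, exactly when all non-antipodal pairs are joined. The answer depends only on $\al$ and on the ratio
$$\mu=m_d/m_{d-1}\ge1 .$$
For $\psi\in\rr$ and $|k|<1$, let $J=J(\psi,k)$ be the unique positive root of
\begin{equation}\label{eq;J}
(k\cos\psi-J\sin\psi)^2+\mu^{-1}(k\sin\psi+J\cos\psi)^2=1 .
\end{equation}
For $j=1,2$, let $\Psi_j$ solve
\begin{equation}\label{eq;Psi}
\frac{d\Psi_j}{dk}=-\frac{\al}{2-\al}\,\frac1{J(\Psi_j,k)}\quad(0\le k<1),\qquad \Psi_j(0)=\frac{j\pi}2 .
\end{equation}

\begin{dfn}
The \textbf{critical exponent} $\al_j(\mu)$ is the unique $\al\in(0,2)$ for which $\Psi_j(k)\to0$ as $k\to1$.
\end{dfn}

Lemma \ref{lem;exponent} justifies this definition. It also shows that $\al_1(1)=1$, $\al_2(1)=4/3$, $\al_1(\mu)>1$ for $\mu>1$, and $\al_1(\mu)\to2$ as $\mu\to\infty$. Write $\ee_d=(0,\dots,0,1)$.

\begin{thm}\label{thm;sharp}
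Under condition \eqref{U1}, the following hold for every $d\ge2$.
\begin{enumerate}
\item[(a).] If $\al>\al_1(\mu)$, every non-antipodal pair is joined.
\item[(b).] If $\al\le\al_1(\mu)$, the pair $(\ee_d,\ee_d)$ is not joined. If $\al<\al_1(\mu)$, it has a neighborhood in $\bs\times\bs$ in which no pair is joined.
\item[(c).] When $d=2$, all pairs, antipodal ones included, are joined if and only if $\al>\al_2(\mu)$.
\end{enumerate}
\end{thm}

\begin{rem}
Equation \eqref{eq;Psi} describes planar solutions of zero energy. Exponents defined by such solutions were introduced in \cite{BTV13,BTV14}, where they decide whether action minimizers collide. The non-existence statements above apply to all positive energy solutions, whether or not they are minimizing or planar.
\end{rem}

Many pairs are still joined below the critical exponent. Let $E$ be the eigenspace of $M$ for the eigenvalue $m_d$, and $P$ the orthogonal projection onto $E$.

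\begin{thm}\label{thm;below}
Under condition \eqref{U1}, for any $d\ge2$ and $\al\in(0,2)$, a non-antipodal pair is joined in each of the following cases:
\begin{enumerate}
\item[(i).] $Ps^\pm\ne0$, and the angle between $-Ps^-$ and $Ps^+$ is less than $\min\{\pi,\frac{\al\pi}{2-\al}\}$;
\item[(ii).] one of $Ps^\pm$ vanishes, and $\al\ge1$;
\item[(iii).] one of $Ps^\pm$ vanishes, and $m_d/m_i>(2+\al)^2/(8\al)$ whenever $m_i<m_d$.
\end{enumerate}
\end{thm}

\begin{rem}
When $\mu>1$, condition (i) just says $s_d^-s_d^+<0$. For $d=2$, cases (i) and (iii) therefore contain \cite[Theorem 1.4]{Yu25}. The spiral condition there can be dropped if $s_2^-s_2^+<0$ or if $\al\ge1$.
\end{rem}

For the Newtonian exponent, these two theorems give a dichotomy.

\begin{cor}
Assume \eqref{U1} and $\al=1$. If $m_{d-1}=m_d$, almost every pair is joined. If $m_{d-1}<m_d$, every non-antipodal pair with $s_d^-s_d^+\le0$ is joined, while a non-empty open set of pairs is not.
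\end{cor}

The next theorem shows that Theorem \ref{thm;below} is optimal as a statement about all $\al$. Given a pair, let $Q$ be the orthogonal projection onto the eigenspace of $M$ with the largest eigenvalue among those in which $s^-$ or $s^+$ has a non-zero component.

\begin{thm}\label{thm;all-alpha}
Fix $M$ in \eqref{U1}. For a non-antipodal pair, the following are equivalent:
\begin{enumerate}
\item[(a).] it is joined for every $\al\in(0,2)$;
\item[(b).] it is joined for a sequence of exponents tending to $0$;
\item[(c).] $Qs^+=-\lmd Qs^-$ for some $\lmd>0$.
\end{enumerate}
\end{thm}

Our last result extends \cite[Theorem 1.3]{Yu25} to all dimensions and removes its non-degeneracy condition. Let $U_{\min}$ and $U_{\max}$ be the extreme values of $U|_\bs$, and set
$$\hat\al_j=2-\frac4{(j+1)\pi}\arcsin\sqrt{U_{\min}/U_{\max}},\qquad j=1,2 .$$

\begin{thm}\label{thm;general}
Under condition \eqref{U0}, for any $d\ge2$, every non-antipodal pair is joined if $\al>\hat\al_1$, and every pair is joined if $\al>\hat\al_2$.
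\end{thm}

\begin{rem}
For constant $U|_\bs$ these bounds are $1$ and $4/3$, and both are sharp. The same expression appears in \cite[Section 2]{BTV13} as an upper bound for the planar parabolic threshold. Unlike the planar construction in \cite{Yu25}, we do not prescribe a winding number.
\end{rem}

\begin{rem}
Two parts of (Q) remain open under \eqref{U1}. For $d\ge3$ we do not find the sharp exponent for antipodal pairs; Theorem \ref{thm;general} gives only a sufficient one. For a fixed $\al\le\al_1(\mu)$ we do not describe the whole set of joined pairs.
\end{rem}

The solutions are obtained as limits of minimax solutions of two-point problems, a scheme due to Felmer and Tanaka \cite{FT00} and also used in \cite{BBD18}. We exclude collisions by keeping the minimax level below that of every collision path, which is a classical idea \cite{DG88}. The main work is to construct topologically non-trivial families of paths below this level for the full range of exponents. Non-existence rests on a differential inequality for the direction of the velocity (Lemma \ref{lem;turning}), which compares any solution with a planar one of zero energy.

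\section{Asymptotic estimates}

Set $\bt=1-\al/2$. After rescaling we may assume $h=1/2$, and \emph{solutions have this energy unless stated otherwise}. For a solution of any energy, the Lagrange--Jacobi identity reads
\begin{equation}\label{eq;LJ}
\frac{d}{dt}\langle x,\dot x\rangle=|\dot x|^2-\al U(x)=2h+2\bt U(x).
\end{equation}
The first lemma is a variant of the estimates in \cite[Section 2]{Yu25}.

\begin{lem}\label{lem;escape}
Let $x$ be a solution with $\langle x(0),\dot x(0)\rangle\ge0$, and let $\rho=|x(0)|$. Then $x$ exists for all $t\ge0$, and there is an $s^+\in\bs$ such that
\begin{equation}\label{eq;escape}
|x(t)|^2\ge\rho^2+t^2,\qquad|\dot x(t)-s^+|\le C(\rho+t)^{-\al},\qquad\forall t\ge0,
\end{equation}
where $C$ depends only on $U$. If $x_n$ are such solutions whose initial data converge to those of $x$, and $|x_n(T_n)|\to\infty$ with $T_n\ge0$, then $x_n(T_n)/|x_n(T_n)|\to s^+$.
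\end{lem}

\begin{proof}
The first inequality follows from \eqref{eq;LJ}. It bounds the speed, which gives global existence. It also gives $|\ddot x|\le C(\rho+t)^{-1-\al}$, hence the second inequality, and $|s^+|=1$ by the energy identity.

By \eqref{eq;escape} and continuous dependence on initial data, the limit velocities $s_n^+$ of $x_n$ converge to $s^+$. The speeds are uniformly bounded, so $T_n\to\infty$. Then \eqref{eq;escape} gives $x_n(T_n)=T_ns_n^++o(T_n)$.
\end{proof}

By \eqref{eq;LJ}, $\langle x,\dot x\rangle$ vanishes exactly once along a bi-hyperbolic solution. \emph{We always take this instant to be $t=0$.} The solution joins $(s^-,s^+)$ if and only if $\dot x(\pm\infty)=\pm s^\pm$.

Under \eqref{U1} we also normalize $m_d=1$ by a change of the time unit, and write $\|x\|=\langle x,Mx\rangle^{1/2}\le|x|$. Equation \eqref{eq;main} becomes
\begin{equation}\label{eq;linear}
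\ddot x_i+m_iw(t)x_i=0,\qquad w(t)=\al\|x(t)\|^{-\al-2}.
\end{equation}

\begin{lem}\label{lem;jost}
Assume \eqref{U1} and let $x$ be bi-hyperbolic. For each $i$, the equation $\ddot f+m_iwf=0$ has a solution $f_i$ with $f_i\to1$ and $\dot f_i=O(t^{-1-\al})$ as $t\to+\infty$. Moreover
\begin{equation}\label{eq;wronski}
f_i\dot x_i-\dot f_ix_i\equiv s_i^+ .
\end{equation}
\end{lem}

\begin{proof}
Since $w=O(t^{-2-\al})$, the contraction principle gives a bounded solution of
$$f(t)=1-m_i\int_t^\infty(u-t)w(u)f(u)\,du$$
for large $t$. It has the stated behavior and extends to $\rr$. The Wronskian in \eqref{eq;wronski} is constant and tends to $s_i^+$.
\end{proof}

Near a collision we use the following known estimates, quoted also in \cite[Proposition 1.1]{Yu25}.

\begin{prop}[{\cite[Section 4]{BFT08}}]\label{prop;sundman}
If a solution satisfies $x(t)\to0$ as $t\to0^+$, there is a $\kp>0$ such that
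$$|x(t)|\sim(\kp t)^{\frac2{2+\al}},\qquad U\big(x(t)/|x(t)|\big)\to\frac{2\kp^2}{(2+\al)^2},$$
and the distance from $x(t)/|x(t)|$ to the set of critical points of $U|_\bs$ tends to zero.
\end{prop}

\section{Bi-hyperbolic solutions for general homogeneous potentials}

In this section we assume only \eqref{U0}, and we prove Theorem \ref{thm;general}. The Jacobi lengths at energies $1/2$ and $0$ are
$$\LL(\gm)=\int\sqrt{1+2U(\gm)}\,|\dot\gm|\,dt,\qquad\LL_0(\gm)=\int\sqrt{2U(\gm)}\,|\dot\gm|\,dt .$$
They satisfy
\begin{equation}\label{eq;scale}
\ep^\bt\LL_0(\gm)=\LL_0(\ep\gm)\le\LL(\ep\gm)\le\ep^\bt\LL_0(\gm)+\ep\int|\dot\gm|\,dt .
\end{equation}
The segment from $0$ to $x$ has finite $\LL_0$-length
$$\ell(x)=\bt^{-1}|x|\sqrt{2U(x)} .$$
Allowing paths through the origin, $\LL$ therefore defines a length metric on $\rr^d$. It induces the usual topology and dominates the Euclidean metric, so shortest paths exist. Let $\phi(x)$ be the distance from $0$ to $x$ in this metric. Away from the origin, geodesics are reparametrized solutions, and along a solution $d\LL=|\dot x|^2dt$.

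\begin{dfn}
Let $\Omega(p,q)$ be the space of $H^1$ paths $[0,1]\to\rr^d\setminus\{0\}$ from $p$ to $q$. A \textbf{family} is a continuous map from a compact manifold, possibly a finite set, to $\Omega(p,q)$. It is \textbf{essential} if it is not homotopic to a constant map. It is \textbf{doubly essential} if it is not homotopic to a map that factors through the sphere $S^{d-2}$.
\end{dfn}

Both properties survive a dilation and the attachment of fixed arcs in $\rr^d\setminus\{0\}$ at the two ends, as these operations are homotopy equivalences of path spaces.

\begin{prop}\label{prop;minimax}
Let $|p_n|=|q_n|=R_n\to\infty$, with $p_n/R_n\to s^-$ and $q_n/R_n\to s^+$. Let $F_n$ be families in $\Omega(p_n,q_n)$ such that, for some $\dl>0$ independent of $n$,
\begin{equation}\label{eq;gap}
\max\LL\circ F_n\le\phi(p_n)+\phi(q_n)-\dl .
\end{equation}
Then $(s^-,s^+)$ is joined, provided one of the following holds:
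\begin{enumerate}
\item[(a).] $s^+\ne-s^-$ and each $F_n$ is essential;
\item[(b).] $\al>1$, $q_n=-p_n$ and each $F_n$ is doubly essential.
\end{enumerate}
\end{prop}

\begin{proof}
Let $c_n$ be the infimum of $\max\LL\circ G$ over the families $G$ homotopic to $F_n$. A path from $p_n$ to $q_n$ through a point $x$ has $\LL\ge\phi(p_n)+\phi(q_n)-2\phi(x)$. So paths obeying the bound in \eqref{eq;gap} avoid the neighborhood $D=\{\phi<\dl/2\}$ of the origin.

Increase the metric inside $D$ so that $\rr^d\setminus\{0\}$ becomes complete. This does not change $c_n$. On a complete Riemannian manifold, the minimax of length over a homotopy class of compact families of paths with fixed ends is the length of a geodesic. This is the classical minimax principle, see \cite[Chapter 2]{Kl95}: the energy satisfies the Palais--Smale condition, and one passes from length to energy using broken geodesics of constant speed. The resulting geodesic avoids $D$.

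We show below that $c_n>0$. Hence we obtain a solution $x_n:[T_n^-,T_n^+]\to\rr^d\setminus D$ from $p_n$ to $q_n$ with $\LL(x_n)=c_n$. By \eqref{eq;LJ}, $|x_n|$ has an interior minimum $\rho_n$, which we place at $t=0$. The $\rho_n$ are bounded away from zero. If they have a bounded subsequence, the data $(x_n(0),\dot x_n(0))$ subconverge. By Lemma \ref{lem;escape}, applied in both time directions, the limiting solution then joins $(s^-,s^+)$. It remains to exclude $\rho_n\to\infty$.

(a). The paths from $p_n$ to $q_n$ of Euclidean length less than $2R_n$ form a convex set, and none of them meets the origin. An essential family cannot lie in this set, so $c_n\ge2R_n$.

If $\rho_n\to\infty$, then \eqref{eq;escape} gives $\sup_t|\dot x_n(t)-\dot x_n(0)|\to0$ and $|\dot x_n(0)|\to1$. Hence
$$c_n=\int|\dot x_n|^2dt=(1+o(1))|q_n-p_n|=\big(|s^+-s^-|+o(1)\big)R_n .$$
This is impossible, since $|s^+-s^-|<2$.

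(b). Choose $\eta\in(0,1)$ with $\sqrt{1+2U}\ge1+\eta$ on $\{1\le|x|\le2\}$. We claim that $c_n\ge2R_n+\eta$ once $R_n\ge2$.

Otherwise some $G$ homotopic to $F_n$ consists of paths with $\LL<2R_n+\eta$. As $|q_n-p_n|=2R_n$, these paths avoid the closed unit ball. None of them meets the half-line $\rr_{\ge0}q_n$ and later the half-line $\rr_{\ge0}p_n$, since its Euclidean length would then exceed $2R_n+4$. By a partition of unity we can thus choose, continuously in the parameter, an instant strictly between the last visit to $\rr_{\ge0}p_n$ and the first visit to $\rr_{\ge0}q_n$. Let $y$ be the position at that instant.

Up to that instant the path lies in $\rr^d\setminus\rr_{\ge0}q_n$, which is star-shaped about $p_n$. Afterwards it lies in $\rr^d\setminus\rr_{\ge0}p_n$, which is star-shaped about $q_n$. So $G$ is homotopic to the family of broken lines $p_n\to y\to q_n$. This family factors through $\rr^d\setminus\rr p_n$, which is homotopy equivalent to $S^{d-2}$. The contradiction proves the claim.

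On the other hand, if $\rho_n\to\infty$, then \eqref{eq;LJ}, \eqref{eq;escape} and $\al>1$ give
$$c_n=\big[\langle x_n,\dot x_n\rangle\big]_{T_n^-}^{T_n^+}+\al\int U(x_n)\,dt\le2R_n\sqrt{1+CR_n^{-\al}}+C\rho_n^{1-\al}=2R_n+o(1),$$
which contradicts the claim.
\end{proof}

\begin{lem}\label{lem;chord}
Let $s:[0,1]\to\bs$ satisfy $|\dot s|\le\Theta<\pi/\bt$ and $U(s)\le\bar U$. Define $r(t)>0$ by
$$r(t)^\bt=\frac{\cos(\bt\Theta/2)}{\cos(\bt\Theta(t-1/2))} .$$
Then the path $rs$ has the same ends as $s$, and $\LL_0(rs)\le2\bt^{-1}\sqrt{2\bar U}\sin(\bt\Theta/2)$.
\end{lem}

\begin{proof}
With $R=r^\bt$, we have $\LL_0(rs)\le\bt^{-1}\sqrt{2\bar U}\int_0^1(\dot R^2+\bt^2\Theta^2R^2)^{1/2}dt$. The integral is the length of the chord of the unit circle subtending the angle $\bt\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;general}]
Let $j=2$ if the pair is antipodal, and $j=1$ otherwise. Since $\hat\al_2>\hat\al_1$, it suffices to treat $\al>\hat\al_j$. With $\Theta=(j+1)\pi$, this means $\bt\Theta<\pi$ and
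$$g:=2\bt^{-1}\Big(\sqrt{2U_{\min}}-\sqrt{2U_{\max}}\,\sin(\bt\Theta/2)\Big)>0 .$$
Follow shortest paths from $p_n=ns^-$ and $q_n=ns^+$ to the origin, and stop when they first reach the sphere of radius $\ep$, at points $\ep\xi^-$ and $\ep\xi^+$. Each discarded piece has $\LL\ge\bt^{-1}\sqrt{2U_{\min}}\,\ep^\bt$.

Consider the curves on $\bs$ which run from $\xi^-$ to $-\xi^-$ along an arbitrary meridian, then, if $j=2$, back to $\xi^-$ along a second arbitrary meridian, and finally to $\xi^+$ along a fixed shortest arc. They have length at most $\Theta$ and form a family parametrized by $(S^{d-2})^j$.

If $d=2$, this family meets $j+1$ components of the path space. If $d\ge3$, we use the Bott--Samelson theorem \cite{BS53}: the integral homology of the based loop space of $S^{d-1}$ is a polynomial ring under concatenation, whose generator has degree $d-2$ and is represented by the meridians, closed up by a fixed one. Up to sign, our family represents the $j$-th power of the generator, a non-zero class of degree $j(d-2)$. So in every dimension the family is essential for $j=1$ and doubly essential for $j=2$.

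Apply Lemma \ref{lem;chord} to these curves, dilate by $\ep$, and attach the two truncated shortest paths. By \eqref{eq;scale}, the resulting family has
$$\LL\le\phi(p_n)+\phi(q_n)-g\ep^\bt+C\ep,$$
with $C$ independent of $n$ and $\ep$. For a fixed small $\ep$ this is \eqref{eq;gap}. Since $\hat\al_2\ge4/3>1$, Proposition \ref{prop;minimax} applies in both cases.
\end{proof}

\section{The critical exponents}

From now on we assume \eqref{U1}, with $m_d=1$ and hence $m_{d-1}=1/\mu$.

\begin{lem}\label{lem;exponent}
The limit $\Psi_j(1):=\lim_{k\to1}\Psi_j(k)$ exists. There is an $\al_j(\mu)\in(0,2)$ such that $\Psi_j(1)$ has the sign of $\al_j(\mu)-\al$. Moreover $\al_1(1)=1$, $\al_2(1)=4/3$, $\al_2(\mu)\ge\max\{\al_1(\mu),4/3\}$, and
\begin{equation}\label{eq;lower}
\frac{\al_1(\mu)}{2-\al_1(\mu)}\ge\frac2\pi\int_0^{\pi/2}\frac{d\psi}{\sqrt{\sin^2\psi+\mu^{-1}\cos^2\psi}} .
\end{equation}
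\end{lem}

\begin{proof}
The left side of \eqref{eq;J} is a strictly convex quadratic in $J$, smaller than $1$ at $J=0$. It lies between $\mu^{-1}(k^2+J^2)$ and $k^2+J^2$. Thus $J$ is smooth and
$$\sqrt{1-k^2}\le J\le\sqrt\mu,$$
with equality on the left when $\mu=1$. It follows that $\Psi_j(1)$ exists and is continuous and non-increasing in $\al$. It tends to $-\infty$ as $\al\to2$, and
$$\Psi_j(1)\ge\frac\pi2\Big(j-\frac\al{2-\al}\Big),\quad\text{with equality when }\mu=1 .$$
Also $\Psi_2\ge\Psi_1$. Only the uniqueness of the zero and \eqref{eq;lower} remain to be shown.

The $\psi$-derivative of the left side of \eqref{eq;J} is
$$-2(1-\mu^{-1})(k\cos\psi-J\sin\psi)(k\sin\psi+J\cos\psi).$$
Hence $\partial_\psi J\ge0$ for small $\psi\ge0$ and $k$ near $1$. Suppose two exponents $\al<\tilde\al$ give solutions $\Psi\ge\tilde\Psi$ which both vanish at $k=1$. Then $|d\Psi/dk|<|d\tilde\Psi/dk|$ near $k=1$. Integrating from $1$ gives $\Psi<\tilde\Psi$ there, a contradiction.

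Finally, for $k\ge0$ and $0\le\psi\le\pi/2$, the term linear in $J$ in \eqref{eq;J} is non-positive. So $J^2(\sin^2\psi+\mu^{-1}\cos^2\psi)\ge1-k^2$. Using this in \eqref{eq;Psi} with $j=1$ and $\al=\al_1(\mu)$, and separating variables, we get \eqref{eq;lower}.
\end{proof}

For a solution of energy $h\ge0$, define
$$\tau=\frac{\dot x}{|\dot x|}=(\omega\sin\psi,\,-\cos\psi)\in\rr^{d-1}\times\rr,\qquad k=-\frac{\langle x,\tau\rangle}{\|x\|} .$$
Here $|\omega|=1$, and $\psi\in[0,\pi]$ is the angle between $\dot x$ and $-\ee_d$. When $d=2$ we may instead take $\omega=1$ and a continuous real-valued $\psi$, which we call the \emph{signed angle}. A prime denotes $\|x\|\,|\dot x|^{-1}\frac d{dt}$.

\begin{lem}\label{lem;turning}
On a time interval where $|k|<1$, we have $k'\le-\bt(1-|k|)<0$ and $\tau'\ne0$. Moreover
\begin{equation}\label{eq;turning}
\frac{d\psi}{dk}\ge-\frac\al{2-\al}\,\frac1{J(\psi,k)}
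\end{equation}
wherever $0<\psi<\pi$, and everywhere for the signed angle. For the signed angle, equality holds throughout if $h=0$ and the motion is counterclockwise at one instant.
\end{lem}

\begin{proof}
Put $\nu=Mx/\|x\|$, $c=-\langle\nu,\tau\rangle$ and $a=\al U/(2h+2U)\in(0,\al/2]$. By the Cauchy--Schwarz inequality, $|\langle\nu,v\rangle|\le\|v\|$ for all $v$. In particular $|c|\le1$. Equation \eqref{eq;linear} gives
$$x'=\|x\|\tau,\qquad\|x\|'=-c\|x\|,\qquad\tau'=-a(\nu+c\tau),$$
and therefore
$$k'=-(1-a)(1-ck)\le-\bt(1-|k|).$$
If $\tau'=0$, then $\nu=-c\tau$ and $1=\langle\nu,x\rangle/\|x\|=ck$, which is impossible.

Let $\zeta=(\omega\cos\psi,\sin\psi)$. Then $\zeta\perp\tau$ and $\psi'=\langle\tau',\zeta\rangle=-a\langle\nu,\zeta\rangle$. Consider
$$v=k\tau+J\zeta=\big((k\sin\psi+J\cos\psi)\omega,\,-(k\cos\psi-J\sin\psi)\big).$$
Since $m_i\le1/\mu$ for $i<d$, \eqref{eq;J} gives $\|v\|\le1$. Hence $ck+J\psi'/a=-\langle\nu,v\rangle\le1$, that is,
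$$J\psi'\le a(1-ck)=\frac a{1-a}(-k')\le\frac\al{2-\al}(-k').$$
This is \eqref{eq;turning}.

If $d=2$, write $-x/\|x\|=k\tau+\tilde J\zeta$. Then $\tilde J$ is a root of \eqref{eq;J}, so it never vanishes. It is positive for counterclockwise motion, and then $v=-x/\|x\|$ and $-\langle\nu,v\rangle=1$. If also $h=0$, then $a=\al/2$, and both inequalities in the last display are equalities.
\end{proof}

\section{Local deformations near a collision}

We first describe the shortest paths that leave the origin. Then we construct families of paths which avoid the collision and have smaller length.

\begin{dfn}
A \textbf{minimizing ray} with direction $s\in\bs$ is a solution $x$ on $(0,\infty)$ such that $x(0^+)=0$, $\dot x(+\infty)=s$, and $\LL(x|_{(0,t]})=\phi(x(t))$ for all $t>0$.
\end{dfn}

The existence part of the next lemma is contained in the proof of \cite[Theorem 1.2]{Yu25}. The bound on $\lmd$ is the known non-minimality of collisions in the spiral case; compare \cite{BSe08,HY18}.

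\begin{lem}\label{lem;ray}
Every $s\in\bs$ is the direction of a minimizing ray. For each such ray, the \textbf{collision direction} $\xi=\lim_{t\to0^+}x(t)/|x(t)|$ exists. It is an eigenvector of $M$ with eigenvalue $\lmd\ge8\al/(2+\al)^2$. If $Ps\ne0$, then $\xi=Ps/|Ps|$.
\end{lem}

\begin{proof}
A shortest path from $0$ to $ns$ does not return to $0$, so it is a solution. It leaves the origin at a finite time, since $d\LL\ge dt$. As $|x||\dot x|=O(|x|^\bt)$ near the origin, \eqref{eq;LJ} gives $\langle x,\dot x\rangle>0$ along it. By the Arzel\`a--Ascoli theorem, a subsequence of these paths converges to a path whose initial arcs are all shortest. We may assume that the positions and velocities at the crossing of $\bs$ converge too. By Lemma \ref{lem;escape}, the limit has direction $s$.

Now let $x$ be any minimizing ray. Suppose $\langle x(t_1),v\rangle=0$ for an eigenvector $v$ and some $t_1>0$. Reflecting $x|_{(0,t_1]}$ in $v^\perp$ gives another shortest path to $x(t_1+1)$, and it cannot have a corner. So $\langle\dot x(t_1),v\rangle=0$, and $\langle x,v\rangle\equiv0$ by \eqref{eq;linear}. It follows that
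$$x(t)=u_1(t)v_1+\dots+u_L(t)v_L,$$
where the $v_l$ are fixed unit eigenvectors with eigenvalues $\lmd_1<\dots<\lmd_L$, and all $u_l>0$.

The function $W=u_L\dot u_l-u_l\dot u_L$ satisfies $W(0^+)=0$ and $\dot W=(\lmd_L-\lmd_l)wu_lu_L\ge0$. Hence $u_l/u_L$ is non-decreasing and has a finite limit at $0^+$. Thus $\xi$ exists and $\langle\xi,v_L\rangle>0$. By Proposition \ref{prop;sundman}, $\xi$ is a critical point of $U|_\bs$, that is, an eigenvector. So $\xi=v_L$. If $Ps\ne0$, then $Px=u_Lv_L$ and $Ps=\lim_{t\to\infty}Px(t)/t$, which gives $\xi=Ps/|Ps|$.

The bound on $\lmd$ is trivial if $\lmd=1$. If $\lmd<1$, then $x_d\equiv0$. The second variation of $\LL$ in the direction $f\ee_d$ shows that $\int(\dot f^2-wf^2)\,dt\ge0$ for all $f\in C_c^\infty(0,\infty)$. By Proposition \ref{prop;sundman},
$$t^2w(t)\to\frac{2\al}{\lmd(2+\al)^2},\quad\text{as }t\to0^+ .$$
The constant $1/4$ in Hardy's inequality is optimal on every interval $(0,t_0)$, so this limit is at most $1/4$.
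\end{proof}

\begin{dfn}
The \textbf{gain} of a path $\gm$ from $p$ to $q$ is $\ell(p)+\ell(q)-\LL_0(\gm)$. For $\xi^\pm\in\bs$, a \textbf{shortcut} from $\xi^-$ to $\xi^+$ is a path in $\Omega(\xi^-,\xi^+)$ with positive gain.
\end{dfn}

A dilation by $\ep$ multiplies the gain by $\ep^\bt$, and prolonging the ends radially outwards leaves it unchanged. To produce a shortcut, it is therefore enough to find a collision-free path of positive gain between positive multiples of $\xi^-$ and $\xi^+$.

\begin{prop}\label{prop;transplant}
Let $x^\pm$ be minimizing rays with directions $s^\pm$ and collision directions $\xi^\pm$. Then $(s^-,s^+)$ is joined, provided one of the following holds:
\begin{enumerate}
\item[(a).] $s^+\ne-s^-$ and there is an essential family of shortcuts from $\xi^-$ to $\xi^+$;
\item[(b).] $\al>1$, $x^+=-x^-$ and there is a doubly essential family of such shortcuts.
\end{enumerate}
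\end{prop}

\begin{proof}
By compactness, the gains in the family are at least some $g>0$. Let $y^\pm$ be the point of norm $\ep$ on $x^\pm$. Since $x^\pm/|x^\pm|\to\xi^\pm$ at the collision, as $\ep\to0$ we have $\phi(y^\pm)\ge\ep^\bt(\ell(\xi^\pm)-o(1))$, and the segment from $y^\pm$ to $\ep\xi^\pm$ has $\LL=o(\ep^\bt)$.

Dilate the family by $\ep$ and attach these two segments. By \eqref{eq;scale}, for a fixed small $\ep$ we get a family in $\Omega(y^-,y^+)$ with $\LL\le\phi(y^-)+\phi(y^+)-g\ep^\bt/2$. Prolong it along $x^-$ and $x^+$ to the points $p_n$ and $q_n$ of norm $n$. As the rays are minimizing, \eqref{eq;gap} holds with $\dl=g\ep^\bt/2$, and Proposition \ref{prop;minimax} applies.
\end{proof}

The next lemma reduces the construction of essential families to a planar problem. It uses a displacement of the path near the collision, as in \cite[Section 5]{Yu25}, where that deformation is credited to Montgomery.

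\begin{lem}\label{lem;suspension}
Let $\Pi$ be an $M$-invariant plane containing $\xi^\pm$. If $\Pi$ contains two shortcuts from $\xi^-$ to $\xi^+$ which are not homotopic in $\Pi\setminus\{0\}$, then there is an essential family of shortcuts from $\xi^-$ to $\xi^+$ in $\rr^d$.
\end{lem}

\begin{proof}
Call the two shortcuts $\gm_1$ and $\gm_{-1}$. For $0<|u|\le1$, let $\gm_u$ be the path $|u|\gm_{\mathrm{sign}(u)}$, prolonged radially to $\xi^\pm$. Let $\gm_0$ be the broken line $\xi^-\to0\to\xi^+$. With the three pieces parametrized on fixed intervals, $\gm_u$ is continuous in $u$. Its gain is positive for $u\ne0$ and zero for $u=0$.

For $x\in\Pi$ and $\sg\in\Pi^\perp$ we have $\|x+\sg\|^2=\|x\|^2+\|\sg\|^2$. So for $(u,\sg)$ in the unit sphere $S^{d-2}$ of $\rr\times\Pi^\perp$, the path $\gm_u+\sg$ avoids the origin and has $\LL_0<\ell(\xi^-)+\ell(\xi^+)$. By compactness, the difference is at least some $g>0$.

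Connect the ends $\xi^\pm+\sg$ to $T\xi^\pm$ by segments. Comparing with its projection to $\Pi$, each segment has
$$\LL_0\le\sqrt{1+(T-1)^{-2}}\,\big(\ell(T\xi^\pm)-\ell(\xi^\pm)\big)=\ell(T\xi^\pm)-\ell(\xi^\pm)+O(T^{\bt-2}).$$
For large $T$ we obtain a family $F:S^{d-2}\to\Omega(T\xi^-,T\xi^+)$ of paths with positive gain.

The same formula makes sense for $(u,\sg)$ in the closed unit ball $B$. It defines a map
$$B\times[0,1]\to\Pi\oplus\Pi^\perp,\qquad(u,\sg,t)\mapsto\big(\tilde\gm_u(t),\chi(t)\sg\big),$$
where $\tilde\gm_u$ is the radial prolongation of $\gm_u$, and $\chi=1$ except on the two added segments. This map has no zero on the boundary. If $F$ were homotopic to a constant, its Brouwer degree at $0$ would vanish.

Deforming $\chi$ linearly to $1$ does not change the zero set. By the product formula, the degree is therefore, up to sign, that of the planar map $(u,t)\mapsto\tilde\gm_u(t)$ on $[-1,1]\times[0,1]$. Up to sign, this is the winding number of the loop formed by $\gm_1$ and $\gm_{-1}$, which is not zero. So $F$ is essential.
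\end{proof}

\begin{lem}\label{lem;planar}
Let $\Pi$ be an $M$-invariant plane and $\xi^\pm\in\Pi$ unit eigenvectors. Consider an arc of length $\Theta>0$ running monotonically along $\bs\cap\Pi$ from $\xi^-$ to $\xi^+$, where $\Theta\ge2\pi$ is allowed. It is homotopic in $\Pi\setminus\{0\}$ to a shortcut in each of the following cases:
\begin{enumerate}
\item[(a).] $\Theta=\pi$;
\item[(b).] $\bt\Theta<\pi$, and $\xi^\pm$ maximize $U$ on $\bs\cap\Pi$;
\item[(c).] $\al\ge1$, $\Theta=2\pi$, and $U|_{\bs\cap\Pi}$ is non-constant and maximal at $\xi^-$;
\item[(d).] $\al\ge1$, $\Theta\le3\pi/2$, and both eigenvalues of $M|_\Pi$ are at least $8/9$;
\item[(e).] $\Theta=(j+1)\pi$ and $\al>\al_j(\mu)$ for $j=1$ or $2$, the eigenvalues of $M|_\Pi$ are $1/\mu$ and $1$, and $\xi^-\in E$.
\end{enumerate}
\end{lem}

\begin{proof}
(a). Let $\sg$ be the midpoint of the arc. It is an eigenvector orthogonal to $\xi^-=-\xi^+$, so translating the segment $[\xi^-,\xi^+]$ by $\sg$ strictly decreases $\LL_0$. Connect its ends to $T\xi^\pm$ with $T$ large, as in the previous proof.

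(b). This follows from Lemma \ref{lem;chord} with $\bar U=U(\xi^\pm)$.

(c). If $\al>1$, use (b). If $\al=1$, identify $\Pi$ with $\cc$ so that $\xi^-=1$ and the arc is counterclockwise, and put $x=z^2$. Then $d\LL_0=2\sqrt{2U(x/|x|)}\,|dz|$. The broken line $T\to i\to-T$ in the $z$-plane has Euclidean length $2T+O(1/T)$. For large $T$ it contains a piece of fixed length near $1+i$, on which $U(\xi^-)-U(x/|x|)$ is bounded below by a positive constant. Hence its image has
$$\LL_0\le4T\sqrt{2U(\xi^-)}-g+O(1/T)=2\ell(T^2\xi^-)-g+O(1/T),$$
with $g>0$ independent of $T$.

(d). Here $1\le U\le9/8$ on $\bs\cap\Pi$, and $\bt\Theta/2\le3\pi/8$. Since $\sin^2(3\pi/8)=(2+\sqrt2)/4<8/9$, Lemma \ref{lem;chord} gives a shortcut.

(e). Choose orthonormal coordinates $(x_1,x_2)$ in $\Pi$ in which $M=\mathrm{diag}(1/\mu,1)$, $\xi^-=(0,1)$ and the arc is counterclockwise. Let $x$ be the zero energy solution in $\Pi$ whose signed angle at $t=0$ is $\psi=j\pi/2$, with $x(0)=-(\cos\frac{j\pi}2,\sin\frac{j\pi}2)$. At $t=0$ it has $k=0$ and moves counterclockwise. By \eqref{eq;LJ}, it is defined on $\rr$ and $|x|\to\infty$ at both ends.

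In particular $\int_{-\infty}^0|\dot x|/\|x\|\,dt=\infty$. By Lemma \ref{lem;turning}, as $t$ decreases from $0$, $k$ increases through all of $[0,1)$, and $\psi=\Psi_j(k)$. Meanwhile $x/\|x\|=-(k\tau+J\zeta)$, so a continuous polar angle $\theta$ of $x$ satisfies
$$\psi+\pi/2<\theta\le\psi+\pi,\qquad\theta(0)=j\pi/2+\pi .$$
Since $\Psi_j(1)<0$, there is a $t_0<0$ at which $\psi=0$ and $0<k<1$. At this instant $\theta\in(\pi/2,\pi)$ and $\dot x_1=0$.

While $x_1$ is negative it is strictly convex. Going backwards from $t_0$, it therefore reaches zero at some time $-T$, and $\dot x_1<0$ on $[-T,t_0)$. On $[-T,t_0]$ we have $x_2\dot x_2<-x_1\dot x_1\le0$, so $x_2$ stays positive. Thus $\theta(-T)=\pi/2$, and $\dot x(-T)$ is not radial.

The solution is symmetric about the coordinate axis through $x(0)$. So $x|_{[-T,T]}$ starts on the half-line through $\xi^-$ and sweeps the angle $(j+1)\pi$. By \eqref{eq;LJ} with $h=0$,
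$$\LL_0(x|_{[-T,T]})=\int_{-T}^T2U(x)\,dt=\bt^{-1}\big[\langle x,\dot x\rangle\big]_{-T}^T<\ell(x(-T))+\ell(x(T)).$$
The last inequality is strict because the velocity is not radial at the ends.
\end{proof}

\section{Existence for Gutzwiller's anisotropic Kepler problem}

Here we prove Theorem \ref{thm;below} and the existence statements in Theorem \ref{thm;sharp}.

\begin{lem}\label{lem;families}
For unit eigenvectors $\xi^\pm$ of $M$, there is an essential family of shortcuts from $\xi^-$ to $\xi^+$ in each of the following cases:
\begin{enumerate}
\item[(a).] $\xi^\pm$ have the same eigenvalue, and the angle $\vartheta$ between $-\xi^-$ and $\xi^+$ is less than $\min\{\pi,\frac{\al\pi}{2-\al}\}$;
\item[(b).] $\al\ge1$, both eigenvalues are at least $8/9$, and either $\xi^-\ne\xi^+$ or $\xi^-\notin E$;
\item[(c).] $\al>\al_1(\mu)$ and $\xi^-=\xi^+\in E$.
\end{enumerate}
\end{lem}

\begin{proof}
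By Lemma \ref{lem;suspension}, it suffices to find an invariant plane containing two arcs of opposite orientation to which Lemma \ref{lem;planar} applies.

(a). If $\vartheta=0$, take the two half circles in any invariant plane containing $\xi^-$, and use Lemma \ref{lem;planar}(a). Otherwise $\xi^\pm$ span a plane on whose unit circle $U$ is constant. The two arcs have lengths $\pi\pm\vartheta<\pi/\bt$, so Lemma \ref{lem;planar}(b) applies.

(b). If the eigenvalues agree and $\xi^-\ne\xi^+$, we are in case (a). If they differ, apply Lemma \ref{lem;planar}(d) to the arcs of lengths $\pi/2$ and $3\pi/2$ in the plane spanned by $\xi^\pm$. If $\xi^-=\xi^+\notin E$, apply Lemma \ref{lem;planar}(c) to the two full turns in the plane spanned by $\xi^-$ and $\ee_d$.

(c). Take the plane spanned by $\xi^-$ and an orthogonal eigenvector with eigenvalue $m_{d-1}$, and apply Lemma \ref{lem;planar}(e) to the two full turns.
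\end{proof}

In the next two proofs, $x^\pm$ are minimizing rays with directions $s^\pm$ and collision directions $\xi^\pm$. When $\al\ge1$ we have $8\al/(2+\al)^2\ge8/9$, so the eigenvalues of $\xi^\pm$ are at least $8/9$ by Lemma \ref{lem;ray}.

\begin{proof}[Proof of Theorem \ref{thm;below}]
By Proposition \ref{prop;transplant}(a), we only need to arrange that Lemma \ref{lem;families} applies. In case (i), $\xi^\pm=Ps^\pm/|Ps^\pm|$, and part (a) of that lemma applies.

In the other cases we may assume $Ps^-=0$, by time reversal. Any orthogonal map of $E$, extended by the identity on $E^\perp$, preserves $U$ and fixes $s^-$. So if $\xi^\pm$ both lie in $E$, we can change $x^-$ to get $\xi^-=-\xi^+$, and Lemma \ref{lem;families}(a) applies. In case (iii), Lemma \ref{lem;ray} shows that both do lie in $E$. In case (ii), if one of them does not, Lemma \ref{lem;families}(b) applies.
\end{proof}

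\begin{proof}[Proof of Theorem \ref{thm;sharp}: existence]
Let $\al>\al_1(\mu)\ge1$. Then part (b) or (c) of Lemma \ref{lem;families} applies to $\xi^\pm$, and Proposition \ref{prop;transplant}(a) proves statement (a).

Now let $d=2$ and $\al>\al_2(\mu)\ge\max\{\al_1(\mu),4/3\}$. Only antipodal pairs remain. For these take $x^+=-x^-$, so that $\xi^+=-\xi^-$. Both half circles give shortcuts, by Lemma \ref{lem;planar}(a). So does an arc of length $3\pi$: use Lemma \ref{lem;planar}(e) if $\xi^-\in E$, and Lemma \ref{lem;planar}(b) otherwise. These three shortcuts lie in different components of the path space, so they form a doubly essential family. Proposition \ref{prop;transplant}(b) finishes the proof.
\end{proof}

\section{Non-existence for Gutzwiller's anisotropic Kepler problem}

In this section we complete the proof of Theorem \ref{thm;sharp} and prove Theorem \ref{thm;all-alpha}. Let $x=(z,y)\in\rr^{d-1}\times\rr$ be a bi-hyperbolic solution. Then $k>0$ for $t<0$, and $k(0)=0$. By Lemma \ref{lem;turning}, if $k(t)<1$ for some $t<0$, then $k$ is strictly decreasing on $[t,0]$. Comparing \eqref{eq;turning} with \eqref{eq;Psi}, we get the following implication:
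\begin{equation}\label{eq;compare}
\al\le\al_j(\mu),\quad\psi(0)\ge\frac{j\pi}2,\quad t<0,\quad k(t)<1\qquad\Longrightarrow\qquad\psi(t)\ge\Psi_j(k(t)).
\end{equation}
For $j=1$, $\psi$ is the angle in $[0,\pi]$. Since $0<\Psi_1\le\pi/2$ on $[0,1)$, inequality \eqref{eq;turning} holds near every point where $\psi=\Psi_1$, which is all the comparison requires. For $j=2$, we assume $d=2$ and use the signed angle.

\begin{lem}\label{lem;pole}
If $s^-=\ee_d$, then $k<1$ on $(-\infty,0]$. If moreover $\al\le\al_j(\mu)$, then $\psi(0)<j\pi/2$. For $j=2$, the signed angle is normalized by $\psi(-\infty)=0$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem;jost} to $x(-t)$. The Wronskians \eqref{eq;wronski} vanish for $i<d$. So as $t\to-\infty$, $z$ tends to a limit $z_\infty$ and $\dot z=O(|t|^{-1-\al})$. If $z_\infty=0$, then $z\equiv0$, which is incompatible with $x(0)\perp\dot x(0)$. Thus $z_\infty\ne0$. As $y\sim|t|$ and $|\dot x|\ge1$, for some $c_0>0$ and all large $|t|$,
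$$k\le\frac{y+|z||\dot z|}{\sqrt{y^2+m_1|z|^2}}\le1-\frac{c_0}{t^2} .$$
This proves the first statement. Also $k\to1$ and $\psi=O(|t|^{-1-\al})=o(\sqrt{1-k})$ as $t\to-\infty$.

Suppose $\al\le\al_j(\mu)$ and $\psi(0)\ge j\pi/2$. By \eqref{eq;compare},
\begin{equation}\label{eq;small}
0\le\Psi_j(k)=o(\sqrt{1-k}),\quad\text{as }k\to1 .
\end{equation}
From \eqref{eq;J} and the inequality $1-X^2\le2(1-X)$, the root $J=J(\Psi_j,k)$ satisfies
$$\mu^{-1}(k\sin\Psi_j+J\cos\Psi_j)^2\le2(1-k\cos\Psi_j+J\sin\Psi_j).$$
For $k$ near $1$ this gives $J^2\le C(1-k+\Psi_j^2+J\Psi_j)$, hence $J\le C\sqrt{1-k}$. Integrating \eqref{eq;Psi} from $k$ to $1$, we get $\Psi_j(k)\ge c_1\sqrt{1-k}$ with $c_1>0$. This contradicts \eqref{eq;small}.
\end{proof}

\begin{lem}\label{lem;near-pole}
If $\al<\al_1(\mu)$, there is a neighborhood of $\ee_d$ in $\bs$ such that $\psi(0)<\pi/2$ for every bi-hyperbolic solution with $s^-$ in this neighborhood.
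\end{lem}

\begin{proof}
Fix $\bar a\in(\al/2,1)$. The number $\kp=1-\sqrt{1-m_i}$ solves $m_i-\kp=\kp(1-\kp)$. For each $i<d$, a slightly smaller number $\kp_i$ therefore satisfies
$$0<\kp_i<m_i,\qquad\bar a(m_i-\kp_i)<\kp_i(1-\kp_i),\qquad(1-\kp_i)^2>1-m_i .$$
Choose $\dl\in(0,\Psi_1(1))$ so small that
$$\frac\al{2\cos^2\dl}\le\bar a,\qquad\sin^2\dl<m_1,\qquad1-m_i+\tan^2\dl<(1-\kp_i)^2\quad(i<d).$$
Let $0<\ep<\tan\dl$, and suppose that $\psi(-\infty)<\arctan\ep$ and $\psi(0)\ge\pi/2$. We show that this is impossible for small $\ep$.

Let $t_1<0$ be the first instant with $\psi=\dl$. Since $\Psi_1>\dl$, \eqref{eq;compare} forces $k\ge1$ on $(-\infty,t_1]$. On this interval $\dot y<0$. Also $y>0$, because $y=0$ would give $k\le\sin\dl/\sqrt{m_1}<1$. Put $A=z/y$ and $B=\dot z/\dot y$. By \eqref{eq;linear},
$$\dot A_i=\lmd(A_i-B_i),\qquad\dot B_i=\lmd b\,(m_iA_i-B_i),$$
where
$$\lmd=-\frac{\dot y}y>0,\qquad0<b=\frac{wy^2}{\dot y^2}\le\frac{\al U}{|\dot x|^2\cos^2\dl}\le\bar a .$$

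We claim that
\begin{equation}\label{eq;cone}
|B_i|\le\ep+\kp_i|A_i|\quad\text{on }(-\infty,t_1].
\end{equation}
Let $D=\max\{A_i-\ep/m_i,0\}$ and $H=B_i-\ep-\kp_iD$. The function $H$ is locally Lipschitz and negative near $-\infty$. Almost everywhere on $\{H>0,\,D=0\}$ we have $\dot H=\dot B_i<0$. On $\{H>0,\,D>0\}$,
$$\dot H/\lmd=\big[b(m_i-\kp_i)-\kp_i(1-\kp_i)\big]D-\kp_i\ep(m_i^{-1}-1)+(\kp_i-b)H\le H .$$
By Gronwall's inequality, $H$ never becomes positive. The same argument applies to $(-A_i,-B_i)$, and \eqref{eq;cone} follows.

At $t_1$ we have $|B|=\tan\dl$, and $k\ge1$ gives $(1+\langle A,B\rangle)^2\ge(1+|B|^2)(1+\sum m_iA_i^2)$. Hence
$$|A-B|^2\le\sum_{i<d}(1-m_i+\tan^2\dl)A_i^2 .$$
On the other hand, \eqref{eq;cone} gives $(A_i-B_i)^2\ge(1-\kp_i)^2A_i^2-2\ep|A_i|$. By the choice of $\dl$, it follows that $|A|\le C\ep$. Then $\tan\dl=|B|\le C'\ep$ by \eqref{eq;cone}. The constants do not depend on $\ep$ or on the solution, so this fails for small $\ep$.
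\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;sharp}: non-existence]
The inequality $\psi(0)<\pi/2$ means $\dot x_d(0)<0$. It cannot hold for both $x(t)$ and $x(-t)$. So Lemmas \ref{lem;pole} and \ref{lem;near-pole} prove statement (b).

For (c), let $d=2$ and $\al\le\al_2(\mu)$, and suppose that $x$ joins $(\ee_2,-\ee_2)$. Lemma \ref{lem;pole} applies to $x(t)$, to $-x(-t)$, and to their mirror images in the $x_2$-axis. It shows that $|k|<1$ on $\rr$, and that $\tau$ turns through an angle less than $\pi$ on each of $(-\infty,0]$ and $[0,\infty)$. By Lemma \ref{lem;turning}, $\tau$ turns strictly monotonically. Its total turning therefore lies strictly between $0$ and $2\pi$, which contradicts $\tau(-\infty)=\tau(+\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;all-alpha}]
Clearly (a) implies (b).

Assume (c). Let $V$ be the sum of the range of $Q$ and the eigenspaces with smaller eigenvalues. It is invariant under the flow and contains $s^\pm$. Since the pair is not antipodal, (c) forces $\dim V\ge2$. Theorem \ref{thm;below}(i), applied in $V$ with angle zero, gives (a).

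It remains to show that (b) implies (c). Let $x$ join the pair, with $\al$ so small that $\ep:=4\al m_1^{-3/2}<1/4$. Put $T=|x(0)|/|\dot x(0)|$. Since $U(x)\ge|x|^{-\al}$, we have $T^2\le|x(0)|^{2+\al}$, and \eqref{eq;LJ} gives $\frac{d^2}{dt^2}|x|^2\ge2|x|^{-\al}$. As $|x|$ increases for $t\ge0$, it follows that $|x(t)|^2\ge t^2|x(t)|^{-\al}$. Therefore $|x(t)|^{2+\al}\ge(t+T)^2/4$, and
$$w(t)\le\frac\ep{(t+T)^2},\qquad\forall t\ge0 .$$

Let $f_i$ be as in Lemma \ref{lem;jost}. The function $\varrho_i=\dot f_i/f_i$ solves $\dot\varrho_i=-m_iw-\varrho_i^2$ and is $O(t^{-1-\al})$ at infinity. The function $\bar\varrho=2\ep/(t+T)$ satisfies $\dot{\bar\varrho}<-m_iw-\bar\varrho^2$ and exceeds $\varrho_i$ for large $t$. Comparing backwards in time, we get
$$0<\varrho_i<\bar\varrho\quad\text{and}\quad f_i>0\quad\text{on }[0,\infty).$$
If $m_i\le m_l$, then $f_i\dot f_l-f_l\dot f_i$ is non-increasing on $[0,\infty)$ and tends to zero. So $f_l/f_i$ is non-decreasing with limit $1$, and $f_l(0)\le f_i(0)$.

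Let $D^+$ be the diagonal matrix with entries $1/(f_i(0)|\dot x(0)|)$. These are positive, and they are a non-decreasing function of $m_i$. By \eqref{eq;wronski}, $\dot x_i(0)=s_i^+/f_i(0)+\varrho_i(0)x_i(0)$. Treating $x(-t)$ in the same way, we obtain a similar matrix $D^-$, and
$$|\tau(0)-D^+s^+|\le2\ep,\qquad|\tau(0)+D^-s^-|\le2\ep .$$
On the range of $Q$, the matrix $D^\pm$ acts as a scalar $d^\pm$. By the definition of $Q$, $d^\pm\ge|D^\pm s^\pm|\ge1/2$. Moreover $|d^+Qs^++d^-Qs^-|\le4\ep$. Hence $Qs^\pm$ lies within $8\ep$ of the set $\{-\lmd Qs^\mp:\lmd\ge0\}$.

Under (b) we can let $\ep\to0$. Each of $Qs^\pm$ is then a non-positive multiple of the other. They are not both zero, so (c) holds.
\end{proof}

\end{document}
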